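\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Unimodality of $q$-Stirling numbers and $q$-rook theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1986 Garsia and Remmel asked whether the $q$-rook numbers of Ferrers boards have unimodal coefficients. Lewis and Morales showed that this fails for some boards, which left the case of the staircase, that is, the $q$-Stirling numbers $S[n,k]$ of the second kind. We prove that $S[n,k]$ is unimodal for all but finitely many pairs $(n,k)$, and that it is log-concave as soon as $n-k$ exceeds an absolute constant. We write $S[n,k]$ as an average of products and control the weights by splitting off one variable of a symmetric function. The same method shows that, for abelian Dyck paths of any fixed rank, the elementary coefficients of the chromatic quasisymmetric function are log-concave, with at most finitely many exceptions.
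\end{abstract}

\maketitle

\textsc{keywords}: $q$-Stirling numbers, $q$-rook numbers, $q$-hit numbers, unimodality, log-concavity.

\section{Introduction}

The $q$-rook theory of Garsia and Remmel \cite{GR} attaches two families of polynomials to a Ferrers board, the $q$-hit numbers and the $q$-rook numbers. Each family determines the other, but their coefficients behave very differently. The $q$-hit numbers are palindromic, and Haglund \cite{H} proved that they are unimodal. The $q$-rook numbers have no such symmetry, so there is no obvious place for a peak. Garsia and Remmel asked whether they are unimodal as well. Almost forty years later, Lewis and Morales \cite{LM} found a board for which they are not.

That example leaves open the best known case. The $q$-rook numbers of the staircase are the $q$-Stirling numbers of the second kind, which enumerate set partitions by many natural statistics \cite{WW}. In this paper we show that the answer for the staircase is yes, apart from at most finitely many exceptions.

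\subsection{Definitions and main results}
Write $[j]=[j]_q=1+q+\cdots+q^{j-1}$ and $[j]!=[1][2]\cdots[j]$. The \emph{$q$-Stirling numbers} are defined by $S[n,0]=\delta_{n,0}$, $S[0,k]=\delta_{0,k}$ and
\[
S[n,k]=S[n-1,k-1]+[k]\,S[n-1,k].
\]
A polynomial $\sum_d c_dq^d$ with nonnegative coefficients is \emph{unimodal} if the $c_d$ weakly increase and then weakly decrease. It is \emph{log-concave} if its support is an interval and $c_d^2\ge c_{d-1}c_{d+1}$ for all $d$. The second property implies the first. The following problem goes back to \cite{GR} and \cite{WW}; for the log-concave form see also Sagan--Swanson \cite{SS}.

\begin{conjecture}[Garsia--Remmel, Wachs--White]\label{conj}
For $1\le k\le n$ the polynomial $S[n,k]$ is unimodal, and even log-concave.
\end{conjecture}

The conjecture has been checked by computer for small $n$. We know of no earlier result that covers all $k$ for infinitely many $n$. The $q$-log-concavity proved by Leroux \cite{L} concerns the sequence of polynomials $(S[n,k])_k$ and is a different property.

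\textbf{Our first main result is log-concavity, uniformly in $k$.}

\begin{theorem}\label{thm:lc}
There is an absolute constant $m_0$ such that $S[n,k]$ is log-concave whenever $k\ge1$ and $n-k\ge m_0$.
\end{theorem}

\textbf{Our second result proves the unimodality conjecture for all large $n$.}

\begin{theorem}\label{thm:uni}
There is an absolute constant $n_0$ such that $S[n,k]$ is unimodal for all $n\ge n_0$ and all $1\le k\le n$.
\end{theorem}

The proofs use compactness and give no values for $m_0$ and $n_0$. Thus finitely many cases of unimodality remain undecided. We also do not prove log-concavity for $n-k<m_0$; see Section~\ref{sec:final}.

\textbf{Our third result concerns chromatic quasisymmetric functions.} Let $\lambda$ be a partition with $\lambda_1+\ell(\lambda)\le N$. Let $X^N_\lambda(\mathbf x,q)$ be the Shareshian--Wachs function \cite{SW} of the \emph{abelian} Dyck path of size $N$ that has the diagram of $\lambda$ above it, as in \cite{CMP}. We call $\min(\lambda_1,\ell(\lambda))$ the \emph{rank} of the path. It had been conjectured that the elementary coefficients are log-concave for all Dyck paths. Kafidov \cite{K} disproved this in general and proved it for abelian paths of low rank.

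\begin{theorem}\label{thm:ab}
For every $r$ there is an $N_0(r)$ with the following property. If $N\ge N_0(r)$ and the rank is at most $r$, then every nonzero coefficient of $X^N_\lambda(\mathbf x,q)$ in the elementary basis is log-concave.
\end{theorem}

\subsection{Old and new methods}
Haglund's proof writes a $q$-hit number as a sum of palindromic unimodal polynomials with a common center. The polynomial $S[n,k]$ is also a sum of palindromic unimodal terms, but their centers are spread over half of its support.

Our proof resembles in two ways the work of Colmenarejo, Morales and Panova \cite{CMP}. They prove Guay-Paquet's identity, which presents the function of a Ferrers shape as an average of the explicit functions of rectangles. Their proof breaks the symmetry of a symmetric function by splitting off its last variable. We do not use that identity for the staircase, but our proof has two analogous steps. We present $S[n,k]$ as an average of pure powers. We then split off single variables of a complete symmetric function, and compare each with the last one, to bound the spread of the centers (Lemmas~\ref{lem:split} and~\ref{lem:mom}).

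Exponential tilting and Fourier inversion are standard tools here. The closest precedent is the theorem of Odlyzko and Richmond \cite{OR} on high powers of a fixed polynomial. Our polynomial is random and has unbounded degree, and the averaging changes the variance at leading order. The main point is that the averaging measure is log-concave, so we never have to identify the limit law.

\subsection{Organization}
Section~\ref{sec:back} contains background and a criterion for log-concavity, and Section~\ref{sec:ineq} the basic inequalities. We prove Theorem~\ref{thm:lc} in Section~\ref{sec:lc} and Theorem~\ref{thm:uni} in Section~\ref{sec:uni}. In Section~\ref{sec:app} we prove Theorem~\ref{thm:ab} and show that Theorem~\ref{thm:lc} does not extend to all Ferrers boards.

\section{Background on $q$-rook theory and log-concavity}\label{sec:back}

\subsection{$q$-rook numbers}
The $q$-rook number $R_m(\lambda)$ counts placements of $m$ non-attacking rooks on the diagram of $\lambda$. Each rook cancels its own cell and the cells north and west of it, and each remaining cell has weight $q$. If $\lambda^+$ is obtained by adding a top row of length $M\ge\lambda_1$, then
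\begin{equation}\label{eq:row}
R_m(\lambda^+)=q^{M-m}R_m(\lambda)+[M-m+1]\,R_{m-1}(\lambda).
\end{equation}
For the staircase $\delta_{n-1}=(n-1,\dots,1)$ this gives $R_{n-k}(\delta_{n-1})=q^{\binom k2}S[n,k]$; see \cite{GR}.

From now on $m=n-k$ is the number of rooks, and $h_m$ is the complete homogeneous symmetric polynomial. The defining recurrence gives
\begin{equation}\label{eq:h}
S[n,k]=h_m([1],\dots,[k])=\sum_{1\le j_1\le\dots\le j_m\le k}[j_1]\cdots[j_m]=:\sum_{d=0}^{D}T(d)\,q^d,
\qquad D=m(k-1).
\end{equation}
The term $[k]^m$ shows that $T(d)>0$ for $0\le d\le D$.

\begin{example}
We have $S[5,3]=1+[2]+[3]+[2]^2+[2][3]+[3]^2=6+8q+7q^2+3q^3+q^4$. The six terms have centers $0,\frac12,1,1,\frac32,2$.
\end{example}

We also use the classical formula
\begin{equation}\label{eq:int}
m!\,h_m(a_1,\dots,a_k)=\int_{(0,\infty)^k}(a_1t_1+\dots+a_kt_k)^m\,e^{-t_1-\dots-t_k}\,dt,
\end{equation}
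which follows from the multinomial theorem.

\subsection{Log-concavity}
A product of log-concave polynomials is log-concave, and the product of a log-concave and a unimodal polynomial is unimodal \cite{KG}. For positive $a_j$ the sequence $(h_m(a))_{m\ge0}$ is log-concave, being a convolution of geometric sequences.

A law on $\mathbb R$ is \emph{log-concave} if it is a point mass or has a log-concave density. Marginals of log-concave functions are log-concave, so a linear form in a random vector with log-concave density has a log-concave law \cite{P}. Weak limits of log-concave laws are log-concave \cite{B}.

Given a polynomial $F=\sum c_dq^d$ with $c_d\ge 0$ and a real number $q>0$, the \emph{tilt of $F$ at $q$} is the law $\PP(X=d)=c_dq^d/F(q)$. The sign of $c_d^2-c_{d-1}c_{d+1}$ is unchanged when $c_d$ is replaced by $\PP(X=d)$. As $q$ runs through $(0,\infty)$, the mean $\E X$ increases continuously from the lowest to the highest degree of $F$.

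\begin{proposition}\label{prop:crit}
Consider a sequence of integer-valued random variables $X$ with integer means $d$, and of numbers $\sigma\to\infty$. Suppose that
\begin{enumerate}
\item[(i)] $|\E e^{\ii\theta X}|\le(1+\kappa\sigma^2\theta^2)^{-2}$ for $|\theta|\le\pi$, with a fixed $\kappa>0$;
\item[(ii)] $(X-d)/\sigma$ converges in law to $G+Z$, where $G$ is a centered normal variable of variance $v>0$, and $Z$ is independent of $G$ and has a log-concave law.
\end{enumerate}
Then eventually $\PP(X=d)^2>\PP(X=d-1)\,\PP(X=d+1)$.
\end{proposition}

\begin{proof}
Let $f$ be the density of $G+Z$, which is smooth and positive. Put $p_l=\PP(X=d+l)$, $\delta_1=(p_1-p_{-1})/2$ and $\delta_2=p_1-2p_0+p_{-1}$. Fourier inversion gives
\[
\sigma p_l=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\E\big[e^{\ii\xi(X-d)/\sigma}\big]\,e^{-\ii l\xi/\sigma}\,d\xi .
\]
Since $(1+\xi^2)(1+\kappa\xi^2)^{-2}$ is integrable, dominated convergence yields $\sigma p_0\to f(0)$, $\sigma^2\delta_1\to f'(0)$ and $\sigma^3\delta_2\to f''(0)$. Hence
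\[
\sigma^4(p_0^2-p_{-1}p_1)=\sigma^4(\delta_1^2-p_0\delta_2-\delta_2^2/4)\longrightarrow -f(0)^2\,(\log f)''(0).
\]
Differentiating under the integral gives $(\log f)''(0)=(w-v)/v^2$, where $w$ is the variance of the law $Q$ proportional to $e^{-z^2/2v}\,\PP(Z\in dz)$. It remains to show that $w<v$. This is a strict one-dimensional form of the Brascamp--Lieb inequality \cite{BL}, and we include the proof.

If $Z$ is constant, then $w=0$. Otherwise $Q$ has density $g\gamma$, where $\gamma$ is the normal density with variance $v$ and the same mean as $Q$, and $g$ is log-concave. We cannot have $g=1$ almost everywhere, since the density of $Z$ would then be the exponential of an affine function on all of $\mathbb R$. The function $(g-1)\gamma$ is orthogonal to all affine functions, and $\{g\ge1\}$ is a nonempty interval. If this interval were unbounded, some nonzero affine function would have a nonnegative product with $g-1$, which forces $g=1$ almost everywhere. So it has finite endpoints $\alpha,\beta$, and
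\[
w-v=\int(z-\alpha)(z-\beta)\,(g(z)-1)\,\gamma(z)\,dz<0.\qedhere
\]
\end{proof}

\section{Inequalities for complete symmetric functions and $q$-integers}\label{sec:ineq}

\subsection{Splitting off a variable}

\begin{lemma}\label{lem:split}
Let $0<a_1\le\dots\le a_k$. Choose a weak composition $(n_1,\dots,n_k)$ of $m$ with probability $\prod_ja_j^{n_j}/h_m(a)$, and put $\nu_j=\E n_j$. Then:
\begin{enumerate}
\item[(i)] $\nu_j\le(a_j/a_{j+1})\,\nu_{j+1}$ for $j<k$, and so $\sum_{j>k/2}\nu_j\ge m/2$;
\item[(ii)] $\Cov(n_j,n_l)\le0$ for $j\ne l$;
\item[(iii)] $\Var n_j\le\nu_j/(1-a_j/a_k)$ if $a_j<a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta_i=h_{m-i}(a)/h_m(a)$, with $\eta_i=0$ for $i>m$. The monomials of $h_m$ divisible by $a_j^i$ add up to $a_j^ih_{m-i}$. Therefore
\[
\PP(n_j\ge i)=a_j^i\eta_i,\qquad \PP(n_j\ge i,\ n_l\ge i')=a_j^ia_l^{i'}\eta_{i+i'}\quad(j\neq l).
\]
In particular $\nu_j=\sum_{i\ge1}a_j^i\eta_i$, which gives (i). Log-concavity of $(h_m(a))_m$ gives $\eta_{i+i'}\le\eta_i\eta_{i'}$. Summing over $i,i'\ge1$ we obtain $\E n_jn_l\le\nu_j\nu_l$, which is (ii). In the same way,
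\[
\E\tbinom{n_j}2=\sum_{i,i'\ge1}\PP(n_j\ge i+i')\le\nu_j^2,
\]
so $\Var n_j\le\nu_j(1+\nu_j)$. Finally, split off the last variable:
\[
h_m(a_1,\dots,a_k)=h_m(a_1,\dots,a_{k-1})+a_k\,h_{m-1}(a_1,\dots,a_k).
\]
Iterating gives $\eta_i\le a_k^{-i}$. Hence $1+\nu_j\le1/(1-a_j/a_k)$, and (iii) follows.
\end{proof}

\subsection{Estimates for $q$-integers}

\begin{lemma}\label{lem:circle}
Let $0<u\le1$, $|\theta|\le\pi$, $j\ge2$ and $1\le l\le j$. Then
\[
\big|[l]_{ue^{\ii\theta}}\big|^2\le\frac{[j]_u^2}{1+u[j]_u^2\theta^2/(64\pi^2)}.
\]
In particular, the tilt of $[j]$ at $u$ has variance at least $u[j]_u^2/(64\pi^2)$.
\end{lemma}

\begin{proof}
Put $\zeta=ue^{\ii\theta}$, $K=[j]_u$ and $x=uK^2\theta^2$. Since $|1-\zeta|^2\ge4u\sin^2(\theta/2)\ge4u\theta^2/\pi^2$, we have $|[l]_\zeta|^2\le\pi^2K^2/x$. This suffices when $x\ge2\pi^2$.

Now let $x<2\pi^2$ and put $g=\max(1,\lfloor K/2\rfloor)$, so that $K/4\le g<j$. We claim that
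\[
g|\theta|\le\pi\qquad\text{and}\qquad\sum_{r=g}^{j-1}u^r\ge uK/2 .
\]
For $g=1$ this holds because $[j-1]_u\ge K/2$. For $g\ge2$ we have $K\ge4$, and so $u\ge3/4$. Then $g|\theta|\le\frac12\sqrt{x/u}\le\pi$, and the sum is at least $K-g\ge K/2$.

Choose $|\omega|=1$ with $\omega[l]_\zeta\ge0$. Put $v_r=\omega e^{\ii r\theta}$ for $r<l$ and $v_r=0$ for $r\ge l$. Since $1-\operatorname{Re}v\ge|1-v|^2/2$ for $|v|\le1$,
\[
K-|[l]_\zeta|=\sum_{r=0}^{j-1}u^r(1-\operatorname{Re}v_r)\ge\frac14\sum_{r=g}^{j-1}u^r\big(|1-v_r|^2+|1-v_{r-g}|^2\big).
\]
The last bracket is at least $1$ if $v_r=0$. Otherwise it is at least $|v_r-v_{r-g}|^2/2$. In both cases it is at least $\sin^2(g\theta/2)\ge K^2\theta^2/(16\pi^2)$. Thus $|[l]_\zeta|\le K(1-y)$ with $y=x/(128\pi^2)$, and $(1-y)^2\le1/(1+2y)$.

For the variance, take $l=j$ and compare the terms of order $\theta^2$ as $\theta\to0$.
\end{proof}

\begin{lemma}\label{lem:geo}
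Let $W$ take values in $\{0,\dots,k-1\}$, and suppose that $\PP(W=r+1)\le u\,\PP(W=r)$ for all $r\ge0$. Then $\E W^p\le p!\,u\,[k]_u^p$ for every integer $p\ge1$.
\end{lemma}

\begin{proof}
The ratio $\PP(W=r)/u^r$ weakly decreases, so $\E W^p\le\sum_{r<k}r^pu^r/[k]_u$. Now $r^p\le p!\binom{r+p-1}{p}$, and for $1\le r<k$ this binomial is the coefficient of $u^r$ in $u[k]_u^{p+1}$.
\end{proof}

\section{Log-concavity for many rooks}\label{sec:lc}

In this section we prove Theorem~\ref{thm:lc}. Since $S[n,1]=1$, we assume that $k\ge2$. For a real number $q>0$ put
\[
a_j=[j]_q,\qquad u=\min(q,q^{-1}),\qquad L=[k]_u,\qquad s^2=uL^2,\qquad\sigma^2=ms^2 .
\]
Note that $j>k/2$ implies $j\ge2$ and $[j]_u\ge L/2$. Implied constants in this section do not depend on $m$, $k$ or $q$.

We realize the tilt of $S[n,k]$ in two steps. First choose $t\in(0,\infty)^k$ with density
\begin{equation}\label{eq:dens}
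\frac{A^m\,e^{-t_1-\dots-t_k}}{m!\,h_m(a)},\qquad A=a_1t_1+\dots+a_kt_k .
\end{equation}
By \eqref{eq:int} this is a probability density, and it is log-concave. Given $t$, choose $m$ independent pairs $(J_i,r_i)$, where the pair $(j,r)$ with $0\le r<j\le k$ has probability $t_jq^r/A$.

Let $n_j=\#\{i:J_i=j\}$. After integrating out $t$, a given sequence of pairs has probability $q^{\sum r_i}\prod_jn_j!/(m!\,h_m(a))$. Hence $(n_j)$ has the law in Lemma~\ref{lem:split}, and $\PP(J_1=j)=\nu_j/m$. Given all the $J_i$, the $r_i$ are independent and $r_i$ is distributed as the tilt of $[J_i]$. By \eqref{eq:h}, the law of $X=r_1+\dots+r_m$ is the tilt of $S[n,k]$ at $q$.

Finally, put $Y_i=r_i$ if $q\le1$, and $Y_i=k-1-r_i$ if $q>1$. The sum $X'=\sum_iY_i$ is $X$ or $D-X$, respectively.

\begin{lemma}\label{lem:cf}
For $|\theta|\le\pi$ we have $|\E e^{\ii\theta X'}|\le(1+cs^2\theta^2)^{-m/4}$, where $c=1/(256\pi^2)$.
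\end{lemma}

\begin{proof}
Put $w_j=\max(1,q)^{j-1}$. Then $a_j=w_j[j]_u$ and $|[j]_{qe^{\ii\theta}}|=w_j|[j]_{ue^{\ii\theta}}|$. Define
\[
b_j=w_j\max_{1\le l\le j}\big|[l]_{ue^{\ii\theta}}\big| .
\]
The $b_j$ are positive and weakly increasing, and $b_j\le a_j$. The triangle inequality gives $|\E e^{\ii\theta X'}|\le h_m(b)/h_m(a)$. By Lemma~\ref{lem:circle}, for $j>k/2$ we have $a_j/b_j\ge\rho:=(1+cs^2\theta^2)^{1/2}$.

Let $\E_b$ denote expectation for the law of Lemma~\ref{lem:split} with weights $b$. By part (i) of that lemma and Jensen's inequality,
\[
\frac{h_m(a)}{h_m(b)}=\E_b\prod_j(a_j/b_j)^{n_j}\ge\E_b\,\rho^{\sum_{j>k/2}n_j}\ge\rho^{m/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mom}
We have $\Var Y_1\ge cs^2/2$. For each fixed integer $p\ge1$,
\[
\E Y_1^p=O(uL^p),\qquad\Var\Big(\sum_iY_i^p\Big)=O(muL^{2p}).
\]
\end{lemma}

\begin{proof}
We have $\PP(J_1>k/2)\ge1/2$ by Lemma~\ref{lem:split}(i). On this event $\Var(Y_1\mid J_1)\ge cs^2$ by Lemma~\ref{lem:circle}. This proves the first claim.

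If $q\le1$, then Lemma~\ref{lem:geo} applies to $Y_1$. If $q>1$, write $Y_1=(k-J_1)+(J_1-1-r_1)$. That lemma applies to the second summand. It applies to the first by Lemma~\ref{lem:split}(i), because $a_j/a_{j+1}\le u$. This bounds $\E Y_1^p$.

For the variance, write $Y_i^p=\psi(r_i)$, where $\psi$ is nonnegative and monotone. Let $\langle\cdot\rangle_j$ and $\Var_j$ denote mean and variance under the tilt of $[j]$ at $q$. The numbers $y_j=\langle\psi\rangle_j-\langle\psi\rangle_k$ all have the same sign. Put $\varepsilon_j=a_j/a_k$. Since $\sum_j n_j=m$, we may eliminate the last variable $n_k$, and Lemma~\ref{lem:split}(ii),(iii) give
\[
\Var\Big(\sum_jn_j\langle\psi\rangle_j\Big)=\Var\Big(\sum_{j<k}n_jy_j\Big)\le\sum_{j<k}\frac{\nu_jy_j^2}{1-\varepsilon_j}.
\]
The tilt of $[j]$ is the tilt of $[k]$ conditioned on the event $\{r<j\}$, which has probability $\varepsilon_j$. The covariance of $\psi$ with the indicator of this event is $\varepsilon_jy_j$. So Cauchy--Schwarz gives $\varepsilon_jy_j^2\le(1-\varepsilon_j)\Var_k\psi$, and
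\[
\frac{y_j^2}{1-\varepsilon_j}\le y_j^2+\Var_k\psi\le\langle\psi\rangle_j^2+\langle\psi^2\rangle_k .
\]
Adding the expected conditional variance $\sum_j\nu_j\Var_j\psi$, we obtain
\[
\Var\Big(\sum_i\psi(r_i)\Big)\le m\,\E Y_1^{2p}+m\langle\psi^2\rangle_k .
\]
Both terms are $O(muL^{2p})$, the second again by Lemma~\ref{lem:geo}.
\end{proof}

\begin{lemma}\label{lem:limit}
Every sequence of triples $(m,k,q)$ with $mu\to\infty$ has a subsequence along which $(X'-\E X')/\sigma$ converges in law to a sum $G+Z$ as in Proposition~\ref{prop:crit}(ii).
\end{lemma}

\begin{proof}
Put $\mu_p=\E[Y_1^p\mid t]$. Since $m\mu_p$ is a conditional expectation of $\sum_iY_i^p$, Lemma~\ref{lem:mom} gives
\[
\Var(\mu_1/s)=O(1/m),\qquad\Var(\mu_2/s^2)=O\big(1/(mu)\big),\qquad\E[m\mu_3/\sigma^3]=O\big((mu)^{-1/2}\big).
\]
It also shows that $\E\mu_1/s$ is bounded and that $\Var(Y_1)/s^2$ lies between two positive constants. Pass to a subsequence along which $\Var(Y_1)/s^2\to v>0$. Then $(\mu_2-\mu_1^2)/s^2\to v$ and $m\mu_3/\sigma^3\to0$ in probability.

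Given $t$, the $Y_i$ are independent, identically distributed and nonnegative. For fixed $\xi$, Taylor's formula therefore gives
\begin{equation}\label{eq:cond}
\E\big[e^{\ii\xi(X'-m\mu_1)/\sigma}\mid t\big]
=\Big(1-\frac{\xi^2(\mu_2-\mu_1^2)}{2ms^2}+O\Big(\frac{|\xi|^3\mu_3}{\sigma^3}\Big)\Big)^m\longrightarrow e^{-v\xi^2/2}
\end{equation}
in probability. The variable $Z'=(m\mu_1-\E X')/\sigma$ is a function of $t$ with mean zero and bounded variance. Pass to a further subsequence along which $Z'\to Z$ in law. The left side of \eqref{eq:cond} has modulus at most $1$, so
\[
\E e^{\ii\xi(X'-\E X')/\sigma}\longrightarrow e^{-v\xi^2/2}\,\E e^{\ii\xi Z}.
\]

It remains to show that $Z$ has a log-concave law. Both $A$ and $A\mu_1$ are linear forms in $t$. Hence so is $Z''=Z'A/\E A$, and its law is log-concave because \eqref{eq:dens} is. By \eqref{eq:int},
\[
\frac{\E A^2}{(\E A)^2}=\frac{m+2}{m+1}\cdot\frac{h_{m+2}(a)\,h_m(a)}{h_{m+1}(a)^2}\le1+\frac1{m+1}.
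\]
Thus $A/\E A\to1$ in probability, and $Z''\to Z$ in law as well.
\end{proof}

The coefficients near the two ends are treated by counting.

\begin{lemma}\label{lem:ends}
Fix $i\ge1$. If $m$ is large enough, then $T(d)^2>T(d-1)T(d+1)$ for $d\in\{i,D-i\}$ and all $k\ge2$.
\end{lemma}

\begin{proof}
Consider a term $[j_1]\cdots[j_m]$ of \eqref{eq:h} in which exactly $b$ indices exceed $1$. For fixed $l$, its coefficient of $q^l$ is $\binom bl+O(m^{l-1})$. There are $\binom{b+k-2}{b}$ such terms, there are $T(0)=\binom{m+k-1}m$ terms in all, and
\[
\sum_{b=0}^m\binom{b+k-2}{b}\binom bl=\binom{k-2+l}{l}\binom{m+k-1}{m-l}=T(0)\binom ml\frac{k-1}{k-1+l}.
\]
The last fraction is at least $1/(l+1)$. So $T(l)$ equals this sum times $1+O(1/m)$, uniformly in $k$. Up to such a factor,
\[
\frac{T(i)^2}{T(i-1)T(i+1)}\quad\text{equals}\quad\frac{i+1}{i}\Big(1-\frac1{(k-1+i)^2}\Big)\ge\frac{i+2}{i+1}.
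\]

At the other end, $T(D-l)$ is the coefficient of $q^l$ in $\sum q^{e}[j_1]\cdots[j_m]$, where $e=mk-j_1-\dots-j_m$. The term $[k]^m$ contributes $\binom ml+O(m^{l-1})$. The terms with $1\le e\le l$ correspond to partitions of $e$. Their number is bounded, and each contributes $O(m^{l-1})$. So the ratio at $d=D-i$ tends to $(i+1)/i$, uniformly in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Suppose that there is a sequence of triples $(m,k,d)$ with $m\to\infty$, $0<d<D$ and $T(d)^2\le T(d-1)T(d+1)$. For each triple choose $q>0$ with $\E X=d$. Then $\E X'$ is $d$ or $D-d$.

If $mu$ is bounded, then $u\to0$ and $L\to1$. By Lemma~\ref{lem:mom}, $\E X'=O(muL)$ is bounded. So $d$ or $D-d$ is constant along a subsequence, contrary to Lemma~\ref{lem:ends}.

Otherwise $mu\to\infty$ along a subsequence, and so $\sigma\to\infty$. For $m\ge8$, Lemma~\ref{lem:cf} and Bernoulli's inequality give $|\E e^{\ii\theta X'}|\le(1+c\sigma^2\theta^2/8)^{-2}$. By Lemma~\ref{lem:limit}, Proposition~\ref{prop:crit} applies to $X'$ along a further subsequence. It gives $T(d)^2>T(d-1)T(d+1)$, a contradiction.
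\end{proof}

\section{Unimodality for few rooks}\label{sec:uni}

In this section $m\ge2$ is fixed, $k\to\infty$, and implied constants may depend on $m$. Write $\Delta T(d)=T(d)-T(d-1)$. We first treat the two tails.

\begin{lemma}\label{lem:tails}
We have $\Delta T(d)\ge0$ for $d\le k/2$, and $\Delta T(d)\le0$ for $d\ge mk/2$.
\end{lemma}

\begin{proof}
Each term of \eqref{eq:h} is palindromic and unimodal, with center at most $D/2\le mk/2-1$. This gives the second claim.

Let $1\le d\le k/2$ and $\beta=\binom{d+m-2}{m-2}$. The coefficient of $q^d$ in $(1-q^{j_m})[j_1]\cdots[j_{m-1}]$ equals $\beta$ if $j_1>d$. It is nonnegative if $j_m>d$, and it is always at least $-\beta$. Hence
\[
\Delta T(d)\ge\beta\Big(\binom{k-d+m-1}{m}-\binom{d+m-1}{m}\Big)\ge0.\qedhere
\]
\end{proof}

Let $g(x)=1-x$ on $[0,1]$ and $g=0$ elsewhere. Let $f=g^{*m}$ be the $m$-fold convolution, and let $\chi$ be the indicator of $(0,1]$. As a distribution $g'=\delta_0-\chi$, where $\delta_0$ is the point mass at $0$. Thus
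\begin{equation}\label{eq:der}
f'=(\delta_0-\chi)*g^{*(m-1)},\qquad f''=(\delta_0-\chi)^{*2}*g^{*(m-2)}.
\end{equation}
So $f'$ is continuous on $(0,\infty)$, and so is $f''$ if $m\ge3$. For $m=2$ we have $f(x)=x-x^2+x^3/6$ on $[0,1]$.

\begin{lemma}\label{lem:scale}
Uniformly for $1\le d<mk/2$,
\[
m!\,\Delta T(d)=k^{2m-2}f'(d/k)+O(k^{2m-3}),\qquad
m!\,\Delta^2T(d)=k^{2m-3}f''(d/k)+O(k^{2m-4}).
\]
\end{lemma}

\begin{proof}
Put $P=[1]+\dots+[k]=\sum_dk\,g(d/k)\,q^d$. By \eqref{eq:h}, the difference $m!\,S[n,k]-P^m$ is a sum, with bounded multiplicities, of the $O(k^{m-1})$ products $[j_1]\cdots[j_m]$ that have a repeated index. The coefficients of each product have first differences $O(k^{m-2})$. If $m\ge3$, they have second differences $O(k^{m-3})$. If $m=2$, the second differences of the whole sum are the coefficients of $\sum_j(1-q^j)^2$, which are $O(1)$ for $d\ge1$. So we may replace $m!\,S[n,k]$ by $P^m$.

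Now $(1-q)P=k-\sum_d\chi(d/k)q^d$. Substitute this in $(1-q)P^m$ and in $(1-q)^2P^m$. After division by $k^{2m-2}$ and $k^{2m-3}$ respectively, the coefficients are iterated Riemann sums of mesh $1/k$ for the convolutions in \eqref{eq:der}. All integrands have bounded variation and bounded support, so the errors are $O(1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
For $m=0$ and $m=1$ the polynomials are $1$ and $P$, which are unimodal. By Theorem~\ref{thm:lc}, it suffices to treat each of the finitely many values $2\le m<m_0$ for large $k$.

The function $g(x)e^{x^2/2}$ is log-concave, and the form $\sum x_i^2-(\sum x_i)^2/m$ is positive semidefinite. So $g(x_1)\cdots g(x_m)\,e^{(\sum x_i)^2/2m}$ is log-concave, and by \cite{P} so is $f(x)e^{x^2/2m}$. It follows that $f'/f$ strictly decreases on $(0,m)$. Since $f(0)=f(m)=0$, the function $f'$ has a single zero $x_0$ there, at which it changes from positive to negative. Near $x_0$ the function $f''$ is continuous; for $m=2$ note that $x_0=2-\sqrt2<1$. Moreover $f''(x_0)\le-f(x_0)/m<0$.

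Choose a small $\epsilon>0$ such that $f''$ is continuous and negative on $[x_0-\epsilon,x_0+\epsilon]$. Let $k$ be large and $k/2<d<mk/2$. By Lemma~\ref{lem:scale}:
\begin{itemize}
\item $\Delta T(d)>0$ if $d/k\le x_0-\epsilon$;
\item $\Delta T(d)<0$ if $d/k\ge x_0+\epsilon$;
\item $\Delta^2T(d)<0$ if $|d/k-x_0|\le\epsilon$.
\end{itemize}
If $T$ is not unimodal, then there are $d<d'$ with $\Delta T(d)<0<\Delta T(d')$. Lemma~\ref{lem:tails} gives $k/2<d<d'<mk/2$. The first two items then give $x_0-\epsilon<d/k<d'/k<x_0+\epsilon$, and the third gives $\Delta T(d')<\Delta T(d)$. This is a contradiction.
\end{proof}

\section{Variations and applications}\label{sec:app}

\subsection{Generalized coinvariant algebras}
Haglund, Rhoades and Shimozono \cite{HRS} defined a graded ring $R_{n,k}$ and showed that its Hilbert series is $[k]!\,S[n,k]$ with the coefficients reversed. Since $[k]!$ is log-concave, Theorems~\ref{thm:lc} and~\ref{thm:uni} give the following.

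\begin{corollary}
The Hilbert series of $R_{n,k}$ is unimodal for $n\ge n_0$, and log-concave for $n-k\ge m_0$.
\end{corollary}

\subsection{Abelian Dyck paths}
Here a large $q$-factorial supplies the normal summand in Proposition~\ref{prop:crit}.

\begin{lemma}\label{lem:fact}
Fix $C$ and $r$, and let $M$ be large enough. Let $F=\sum_iF_iq^i$ be a palindromic polynomial of degree at most $CM$, with $F_0\ge1$ and $0\le F_i\le C(i+1)^r$. Then $[M]!\,F$ is log-concave.
\end{lemma}

\begin{proof}
We show that the strict inequality $c_d^2>c_{d-1}c_{d+1}$ holds at every interior coefficient of $[M]!\,F$, which also excludes internal zeros. Suppose that it fails along a sequence $(M,F,d)$ with $M\to\infty$. By symmetry we may assume that $d$ is at most half the degree. Then $d$ is the mean of the tilt at some $u\le1$. This tilt is the law of $X_1+X_2$, where $X_1$ and $X_2$ are independent tilts of $[M]!$ and $F$. Put $L=[M]_u$ and $\sigma^2=MuL^2$.

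We have $\PP(X_2=i)\le C(i+1)^ru^i$, so $\E X_2=O(1)$ if $u\le1/2$. We claim that $\E X_2=O(L\log M)$ for all $u$. If $u^M\ge1/2$, then $X_2\le CM\le2CL$. Otherwise $u\le e^{-1/(2L)}$, and the values $i>2(r+2)L\log M$ contribute $O(1)$ to the mean. This proves the claim.

Suppose that $Mu\to\infty$ along a subsequence. Then $\E X_2=o(\sigma)$ by the two bounds above. The variable $X_1$ is a sum of independent tilts of $[1],\dots,[M]$. By Lemmas~\ref{lem:circle} and~\ref{lem:geo}, its variance is of order $\sigma^2$, and the third moments of the summands add up to $O(MuL^3)=o(\sigma^3)$. Lyapunov's theorem gives condition (ii) of Proposition~\ref{prop:crit} along a subsequence, with $Z=0$. Lemma~\ref{lem:circle}, applied to the factors with $j>M/2$, bounds the characteristic function by $(1+cuL^2\theta^2)^{-M/4}$. This gives condition (i), and we have a contradiction.

So $Mu$ is bounded. Then $u\to0$, and $d\le MuL+O(1)$ is bounded. For fixed $l$, the coefficient of $q^l$ in $[M]!\,F$ is $(1+O(1/M))F_0M^l/l!$. This contradicts the failure at $d$.
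\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Reversing the order of the vertices and of the colors shows that $X^N_\lambda=X^N_{\lambda'}$. So we may assume that $\ell=\ell(\lambda)\le\min(r,\lambda_1)$. By the theorem of Abreu and Nigro \cite{AN}, in the form of \cite[Thm.~1.2]{CMP},
\[
X^N_\lambda=[\ell]!\,H_\ell^{N-\ell}(\lambda)\,e_{N-\ell,\ell}+\sum_{j<\ell}q^j[j]!\,[N-2j]\,H_j^{N-j-1}(\lambda)\,e_{N-j,j}.
\]
We use three facts about the $q$-hit numbers, from \cite[Sec.~2.2 and the Appendix]{CMP}. First, $H_j^M(\lambda)=[M-\ell]!\,H_j^{M,\ell}(\lambda)$. Second, $H_j^{M,\ell}(\lambda)$ is palindromic. Third, $H_j^{M,\ell}(\lambda)$ counts placements of $\ell$ non-attacking rooks on the $\ell\times M$ board with $j$ rooks in $\lambda$, by the following statistic.

The boundary of $\lambda$ cuts each row into two segments. Let $o_i\ge0$ be the number of cells to the left of the rook of row $i$ within its segment. Let $I$ be the set of rows whose rook lies in $\lambda$, and put $e_I=\sum_{i\in I}(M-\lambda_i)$. The statistic counts these $e_I+\sum_io_i$ cells, except those that have a rook above them. There are at most $r^2$ such exceptions.

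Suppose that $H_j^{M,\ell}(\lambda)\neq0$, and write it as $q^eF$ with $F_0\ge1$. A rook with $o_i\ge r$ can be moved to a free column among the first $r$ of its segment. Hence $e\le e_I+r^2$ for every $I$ that occurs. A placement with statistic $e+l$ therefore has $\sum_io_i\le l+2r^2$, and so $F_l\le2^r(l+2r^2+1)^r$. Also $\deg F\le rM$.

By Lemma~\ref{lem:fact}, $H^M_j(\lambda)$ is log-concave once $M$ is large in terms of $r$. In the expansion above $M\ge N-r$, and the remaining factors are log-concave.
\end{proof}

\subsection{Other Ferrers boards}
The example of Lewis and Morales \cite{LM} is $R_2(10,9,3,2,1)$, whose coefficients of $q^{14},q^{15},q^{16}$ are $21,20,22$. Their board consists of two long rows on top of a staircase. The same shape shows that having many rooks is not enough on a general board.

\begin{proposition}
For every $m\ge2$ there is a partition $\lambda$ such that $R_m(\lambda)$ is not unimodal.
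\end{proposition}

\begin{proof}
Let $\lambda=(M,M,n-1,\dots,1)$, and write $R_i=R_i(\delta_{n-1})$. Applying \eqref{eq:row} twice gives
\[
(1-q)R_m(\lambda)=q^{2M-2m}(1-q)R_m+(1-q^{M-m+1})\big(q^{M-m}(1+q)R_{m-1}+[M-m+2]R_{m-2}\big).
\]
By \eqref{eq:h}, the coefficients of $R_{m-1}$ are $O(n^{2m-3})$, and those of $R_{m-2}$ add up to $O(n^{2m-4})$. So the second summand has coefficients $O(n^{2m-3})$, uniformly in $M$. Since $f'>0$ just to the right of $0$, Lemma~\ref{lem:scale} shows that $(1-q)R_m$ has a positive coefficient of order $n^{2m-2}$.

Fix a large $n$. Then $(1-q)R_m(\lambda)$ has a positive coefficient in some degree at least $2M-2m$. For large $M$, its coefficient in the smaller degree $\lfloor3M/2\rfloor$ is $-R_{m-2}|_{q=1}<0$.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{The remaining cases of unimodality}
To finish the unimodality part of Conjecture~\ref{conj} along these lines, one needs explicit versions of Proposition~\ref{prop:crit} and Lemmas~\ref{lem:limit}, \ref{lem:ends} and~\ref{lem:scale}, followed by a finite computation. We do not know whether the resulting bounds would be within reach of a computer.

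\subsection{Log-concavity for few rooks}
By \eqref{eq:h}, the top $k$ coefficients of $S[m+k,k]$, read downwards, are the first $k$ coefficients of
\[
\frac{1}{(1-q)^m\,(1-q)(1-q^2)\cdots(1-q^m)}.
\]
Theorem~\ref{thm:lc} shows that this series is log-concave for $m\ge m_0$. It does not depend on $k$. So an extension of Theorem~\ref{thm:uni} to log-concavity requires an exact argument for this series at every smaller $m$.

\subsection{Abelian paths of large rank}
When the rank is comparable to $N$, the $q$-factorial no longer dominates the $q$-hit number. It would be interesting to find a log-concave averaging formula like \eqref{eq:dens} for the $q$-hit numbers of an arbitrary Ferrers board. Such a formula could be a first step towards removing the bound on the rank in Theorem~\ref{thm:ab}.

\end{document}
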